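\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\defn}[1]{\textit{\textbf{\boldmath #1}}}
\newcommand{\RM}{\textbf{Reduce-Max}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\title{Greedy Bamboo Trimming: The Worst-Case Backlog Is Exactly $e$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the bamboo trimming problem, $n$ bamboo start at height zero and grow at fixed rates that sum to $1$. After each unit of time one of them is cut back to zero, and the largest height that ever occurs is called the backlog. The most natural algorithm, \RM, always cuts the tallest bamboo. Its worst-case backlog was conjectured to be $2$. The best known upper bound is $4$, due to Kuszmaul, and the best known lower bound is $2.076$, due to Jasi\'nska, Kuszmaul, and Lee.

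We close this gap by showing that the worst-case backlog of \RM{} is exactly $e=2.718\ldots$. On every instance the backlog is less than $e$, and for every $\varepsilon>0$ there is an instance on which it exceeds $e-\varepsilon$. Both statements hold however ties are broken.
\end{abstract}

\section{Introduction}

In the \defn{cup game}, a filler repeatedly spreads one unit of water over $n$ cups, and an emptier answers each time by removing up to one unit from a single cup. The game has its roots in real-time scheduling \cite{LiuLa73}. The greedy emptier, which always picks the fullest cup, is optimal for it and holds the fullest cup to $\Theta(\log n)$ \cite{AdlerBeFr03,DietzSl87}.

The \defn{bamboo trimming problem} of G\k{a}sieniec et al.\ \cite{GasieniecKlLe17} is the version in which the fill rates never change and the chosen cup is emptied completely. There are $n$ bamboo $b_1,\dots,b_n$, all initially of height $0$, with positive growth rates $h_1,\dots,h_n$ that sum to $1$. In each step every $b_i$ grows by $h_i$, and then one bamboo is cut to height $0$. The \defn{backlog} is the supremum of the heights, measured just before the cuts.

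The best backlog that an algorithm can guarantee on all instances is $2$. This guarantee is met by algorithms based on pinwheel scheduling \cite{GasieniecKlLe17} and by the \textbf{Deadline-Driven Strategy} \cite{Kuszmaul22}. These algorithms use the growth rates. The greedy algorithm, known here as \RM, needs only to see which bamboo is tallest.

\subsection{The search for the backlog of Reduce-Max}

D'Emidio, Di Stefano, and Navarra \cite{DEmidioStNa19} conjectured from experiments that \RM{} also guarantees backlog $2$. The first constant upper bound was $9$, proved by Bil\`o, Gual\`a, Leucci, Proietti, and Scornavacca \cite{BiloGuLe20}. Kuszmaul \cite{Kuszmaul22} lowered it to $4$ with a potential function. The conjecture was recently refuted by Jasi\'nska, Kuszmaul, and Lee \cite{JasinskaKuLe26,JasinskaKu26}, who found by computer search an instance with $2702$ bamboo and backlog $2.076$. The worst-case backlog was thus known to lie between $2.076$ and $4$.

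\subsection{Our Results}

Our first result (Theorem~\ref{thm:upper}) is that \RM{} keeps the backlog below $e$. The proof is short. We take the lower convex hull of the tallest height as a function of time, and charge its relative increase in each step to the bamboo cut in that step. The charges to $b_i$ telescope to at most $h_i$.

Our second result (Theorem~\ref{thm:lower}) is that no smaller constant is possible. The following heuristic shows where $e$ comes from. If fast bamboo of total rate $\rho$ are being cut at height about $y$, they use a fraction $\rho/y$ of the steps. Suppose that many slower bamboo, of total rate $(1-\rho/y)\,dy$, stand at height $y-dy$ at the same moment. They can be cut only in the remaining steps, so the last of them reaches height $y$. Adding them therefore lowers the height from which we must start by $dy$, and it raises $\rho/y$ by $dy/y$. As $\rho/y$ runs from $0$ to $1$, the starting height falls by a factor of $e$.

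The difficulty is that we choose only the rates. All bamboo start at height $0$, and each group is cut very many times before the moment at which it must line up. Most of the paper shows how slower bamboo can be made to steer faster ones into position. The resulting instances are very large, and we do not try to optimize their size.

Several ingredients have precedents. The instances of \cite{JasinskaKu26} already use many slow bamboo to delay fast ones, and let one fast bamboo delay a faster one. Counting cuts by volume is standard \cite{BiloGuLe20,Kuszmaul22}, and eventual periodicity was studied in \cite{DEmidioStNa19}. Giving tasks disjoint residue classes is the idea behind perfectly periodic schedules \cite{BarNi02}, and the first half of the proof of Lemma~\ref{lem:park} is modelled on linear probing \cite{KonheimWe66}. We prove what we need about each of these.

\subsection{The Multi-Processor Game}

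In the $p$-processor game the rates are at most $1$ and sum to $p$, and $p$ bamboo are cut in each step. Kuszmaul \cite{Kuszmaul22} gives a bound of $5$ for the analogue of \RM. Our upper-bound argument applies directly, and shows that cutting the $p$ tallest bamboo keeps the backlog below $e+1$. We explain this at the end of Section~\ref{sec:upper}.

\section{The Upper Bound}\label{sec:upper}

\begin{theorem}\label{thm:upper}
On every instance, and however ties are broken, the backlog of \RM{} is strictly less than $e$.
\end{theorem}

Let $M_t$ be the tallest height in step $t$, just before the cut, and let $M_0=0$. Fix $T\ge1$. Let $f\colon[0,T]\to\mathbb R$ be the lower convex hull of the points $(t,\max(1,M_t))$ for $t=0,\dots,T$. Then $f\ge1$ and $f(0)=1$, so $f$ is nondecreasing. Also $f(T)\ge M_T$. For $1\le t\le T$ define
\[
\Delta_t=f(t)-f(t-1),\qquad w_t=\frac{\Delta_t}{f(t-1)} .
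\]
We call $w_t$ the \defn{weight} of step $t$. By convexity, $0\le\Delta_1\le\dots\le\Delta_T$.

\begin{lemma}\label{lem:weight}
The steps in which $b_i$ is cut have total weight at most $h_i$.
\end{lemma}

\begin{proof}
Let $t_1<\dots<t_m$ be the steps of positive weight in which $b_i$ is cut, and assume $m\ge1$. In each of them $f(t_k)>1$, so $b_i$ is cut at height $M_{t_k}\ge f(t_k)$.

Consider first the last cut. Let $s<t_m$ be the last integer with $f(s)=\max(1,M_s)$, so that $f$ is linear on $[s,t_m]$. After step $s$ the height of $b_i$ is at most $f(s)$, and in step $t_m$ it is at least $f(t_m)$. Hence
\[
h_i\ge\frac{f(t_m)-f(s)}{t_m-s}=\Delta_{t_m},
\qquad\text{and so}\qquad
w_{t_m}\le\frac{h_i}{f(t_m-1)} .
\]

Now let $t=t_k$ and $t'=t_{k+1}$ with $k<m$. The bamboo regrows from zero between these steps, so $h_i(t'-t)\ge f(t')\ge f(t'-1)$. By convexity,
\[
\Delta_t\le\frac{f(t'-1)-f(t-1)}{t'-t}\le h_i\,\frac{f(t'-1)-f(t-1)}{f(t'-1)} .
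\]
Dividing by $f(t-1)$ gives
\[
w_{t_k}\le h_i\left(\frac1{f(t_k-1)}-\frac1{f(t_{k+1}-1)}\right).
\]
These bounds telescope to $\sum_k w_{t_k}\le h_i/f(t_1-1)\le h_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Every step cuts some bamboo, so Lemma~\ref{lem:weight} gives $\sum_t w_t\le\sum_i h_i=1$. Since $1+w<e^w$ for $w>0$,
\[
M_T\le f(T)=\prod_{t=1}^T(1+w_t)<e .
\]
Only finitely many multiples of the rates lie below $e$, so $\sup_T M_T<e$ as well.
\end{proof}

Lemma~\ref{lem:weight} uses only two facts: a bamboo cut in step $t$ has height at least $M_t$, and no bamboo is taller than $M_t$ after that step. Both hold in the $p$-processor game if $M_t$ is the $p$-th largest height. Each weight is then charged $p$ times, so again $\sum_t w_t\le1$ and $M_T<e$. One more step of growth adds at most $1$, which gives the bound $e+1$.

\section{The Lower Bound}

The rest of the paper shows that Theorem~\ref{thm:upper} is tight.

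\begin{theorem}\label{thm:lower}
For every $\varepsilon>0$ there is an instance on which \RM{} has backlog greater than $e-\varepsilon$, however ties are broken.
\end{theorem}

We build the instance from its fastest bamboo to its slowest. Bamboo that have not yet been added are represented by a nonincreasing threshold below which nothing is cut (Section~\ref{sec:thr}). At negligible cost, such a threshold lets us decide whether a bamboo of one particular height is cut (Section~\ref{sec:block}). This is enough to move a large group of slow bamboo to positions of our choice (Section~\ref{sec:park}). We choose positions from which the group later lines up, rises, and itself supplies a higher threshold to the faster bamboo (Section~\ref{sec:step}).

\subsection{Thresholds}\label{sec:thr}

A \defn{garden} $S$ is a finite set of bamboo with positive rates $h_1\ge h_2\ge\cdots$, which need not sum to $1$. Put
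\[
\rho(S)=\sum_k h_k,\qquad \mu(S)=\max_k k h_k .
\]
At most $\mu(S)/h$ bamboo have rate $h$ or more. A \defn{level} of $S$ is a positive integer multiple of one of its rates. A \defn{state} gives each bamboo a nonnegative integer \defn{age}, and its height is its rate times its age.

Until the end of the proof, ties are broken by a fixed order. Whenever we enlarge a garden, the new bamboo win ties against the old ones, and new bamboo of equal rate are consecutive in the order.

In a \defn{step with threshold $z$}, all bamboo grow, and the tallest is cut if its height exceeds $z$. Otherwise the step is \defn{idle}. Thus \RM{} is the case $z=0$. If $S$ has been enlarged, then $S$ itself still follows this rule, with $z$ replaced by the \defn{effective threshold}: the maximum of $z$ and the heights outside $S$. A step is \defn{free} for $S$ if it cuts no bamboo of $S$.

A run \defn{succeeds}, and is stopped, as soon as some height is at least $e$. Our estimates always concern runs that have not yet succeeded, so only finitely many states of $S$ occur. Let $q(S)$ be the factorial of the number of states with all heights below $e$. After $q(S)$ steps with a constant threshold, the evolution of $S$ is periodic, with period dividing $q(S)$.

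\begin{lemma}\label{lem:count}
Let $S$ be a garden, let $\rho=\rho(S)$ and $\mu=\mu(S)$, and consider $L$ consecutive steps.
\begin{enumerate}
\item[(a)] For every $z>0$, at most $\rho L/z+|S|$ of them cut a bamboo of $S$ of height at least $z$.
\item[(b)] Let $z\ge1$ and $0<\sigma<1$. If $\rho\le(1-\sigma)z$ and all effective thresholds are at most $z$, then at least $(\rho-4\mu/\sigma^2)L/z-2e|S|/\sigma$ of them cut a bamboo of $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
A bamboo of rate $h$ is cut at height at least $z$ at most $1+hL/z$ times. This proves (a).

For (b), let $M_t$ be the tallest height in $S$. Every step with $M_t>z$ cuts a bamboo of $S$. Discard the steps before the first one with $M_t\le z$. By (a), at most $|S|/\sigma$ steps are discarded. For $x\ge z$, let $N(x)$ count the remaining steps with $M_t>x$, and put $\delta=2\mu/\sigma$.

Consider a maximal block of $\ell$ consecutive steps counted by $N(x)$. Just before it, all heights are at most $x$. So a bamboo cut at height above $x+\delta$ during the block has rate above $\delta/\ell$, and there are at most $\mu\ell/\delta$ such bamboo. As in (a), they are cut at most $\mu\ell/\delta+\rho\ell/z\le(1-\sigma/2)\ell$ times during the block. Thus $N(x+\delta)\le(1-\sigma/2)N(x)$, and over the remaining steps
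\[
\sum_t\max(0,M_t-z)\le\delta\sum_{j\ge0}N(z+j\delta)\le\frac{4\mu L}{\sigma^2}.
\]
If $S$ is cut $k$ times, the total height removed from it is therefore at most $kz+4\mu L/\sigma^2+e|S|/\sigma$. It is also at least $\rho L-e|S|$, and (b) follows.
\end{proof}

We call $S$ \defn{$[a,b]$-vulnerable} if, from every state, some nonincreasing sequence of thresholds in $[a,b]$ gives a run that succeeds. Such thresholds can be replaced by very slow bamboo, which we call \defn{poles}.

\begin{lemma}\label{lem:poles}
Let $S$ be $[a,b]$-vulnerable. There is an integer $T$, and for each state of $S$ there are numbers $w_1,\dots,w_T\in[a,b]$, such that the following holds for all sufficiently small $\kappa>0$. Suppose that $S$ is in that state, within a larger garden that contains $T$ poles. Suppose that during the next $T$ steps
\begin{itemize}
\item pole $j$ has height in $[w_j,w_j+\kappa]$ until it is cut, and
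\item the threshold and all other heights outside $S$, including those of cut poles, are less than $a$.
\end{itemize}
Then the run succeeds within these $T$ steps.
\end{lemma}

\begin{proof}
For each of the finitely many states, fix a successful sequence $z_1\ge\dots\ge z_T$. By repeating last terms we may use the same $T$ for all of them. Let the $w_j$ be the thresholds of the idle steps, padded with copies of $z_T$. Take $\kappa$ so small that no interval $(z_t,z_t+\kappa]$ contains a level of $S$ or a term of any of the sequences.

We check by induction that $S$ evolves as it does under the $z_t$, and that before step $t$ the uncut poles correspond to the padding and to the idle steps from $t$ on. If step $t$ is idle under the $z_t$, then a pole with $w_j=z_t$ is cut. Otherwise the tallest height in $S$ exceeds $z_t$, and hence $z_t+\kappa$, so that bamboo is cut.
\end{proof}

\subsection{Declining a Cut}\label{sec:block}

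In a \defn{$Y$-step}, the tallest bamboo is cut if its height exceeds $Y$, and is not cut if its height is less than $Y$. If its height is exactly $Y$, we may either cut it or \defn{decline}. A nonincreasing threshold cannot make such choices repeatedly. We make them with additional slow bamboo, each timed to pass height $Y$ in one chosen step.

\begin{lemma}\label{lem:block}
Let $1\le Z<Y<y$, and let $S$ be a nonempty garden with $\rho(S)<Y$. Suppose that from every state of $S$, some sequence of $Y$-steps followed by steps with threshold $Z$ succeeds. Then there are sets $C$ of arbitrarily small total rate such that $S\cup C$ is $[Z,y]$-vulnerable and $\mu(S\cup C)=\mu(S)$.
\end{lemma}

\begin{proof}
Fix a successful sequence for each state of $S$, and let $T\ge1$ bound their lengths. Put $q=q(S)$ and $N=Tq$. The set $C$ consists of $N$ \defn{blockers} $c=1,\dots,N$, labelled by the distinct pairs $(s_c,f_c)\in\{1,\dots,T\}\times\{0,\dots,q-1\}$.

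Choose $\kappa>0$ such that $Y+2\kappa\le y$ and $S$ has no level in $(Y,Y+2\kappa]$. By Lemma~\ref{lem:count}(a), there is an integer $g$ such that any $g$ consecutive steps of $S\cup C$ with thresholds at least $Y$ include an idle step, provided that $\rho(C)\le(Y-\rho(S))/2$. During such steps, a blocker of rate $h$ exceeds the threshold of the latest idle step by at most $gh$.

\paragraph{The rates.}
Fix $Y_*\in(Y,Y+\kappa)$ with $Y/Y_*$ irrational. Put $Y_0=Y+\kappa$, and let $h_0>0$ be sufficiently small. For $c=1,\dots,N$ in turn, choose a multiple $P_c$ of $Nq$ and a number $Y_c$, and give blocker $c$ the rate $h_c=Y_c/P_c$. We require that
\begin{equation}\label{eq:chain}
Y_*<Y_c<Y_*+h_c,\qquad Y_c+gh_c<Y_{c-1},\qquad gh_c<h_{c-1},
\end{equation}
that $Y/h_c$ is not an integer, and that
\[
A_c:=\lceil Y/h_c\rceil\equiv s_c-cq-f_c \pmod{Nq}.
\]
This is possible because $(Y/Y_*)P$ is dense modulo $Nq$ as $P$ runs over the large multiples of $Nq$. We first choose $P_c$, and then take $Y_c$ just above $Y_*$. For small $h_0$, the rate $\rho(C)$ is as small as we wish and $\mu(S\cup C)=\mu(S)$.

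\paragraph{The targets.}
Start from any state. Use threshold $Y_0$ until there is an idle step, and then for $q$ more steps. From that idle step on, while the thresholds lie in $[Y,Y_0]$, no blocker exceeds $Y+2\kappa$. So $S$ evolves as under the constant threshold $Y$, and by now it is periodic.

Call the present time $0$. Choose $f\in\{0,\dots,q-1\}$ such that the steps congruent to $f$ modulo $q$ are free for $S$. Let $\Pi$ be the successful sequence for the present state of $S$, a state that recurs at every multiple of $q$.

Call blocker $c$ \defn{active} if $f_c=f$ and $\Pi$ declines in its step $s_c$. The \defn{targets} of $c$ are the steps congruent modulo $P_c$ to $s_c-A_c$ if $c$ is active, and to $cq+f-2Nq$ otherwise. In both cases they are congruent to $cq+f$ modulo $Nq$. So all targets are free for $S$, and no two blockers share a target.

\paragraph{Reaching the targets.}
For $c=1,\dots,N$ in turn, use threshold $Y_c$ until there has been an idle step and $c$ has afterwards been cut at a target. Then use threshold $Y_{N+1}:=Y_*$. We show by induction on $c$ that phase $c$ ends, and that from then on $c$ is cut exactly at its targets.

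After the idle step of phase $c$, the slower blockers stay below $Y_c+h_c$, by \eqref{eq:chain}. Blocker $c$ is not cut at age $P_c$ or less. Once older, it is cut in the first step that cuts neither $S$ nor a faster blocker, and each of its targets is such a step. So, modulo $P_c$, its cutting time advances with every cut and cannot pass over the targets. Hence the phase ends.

Afterwards the threshold lies in $[Y_*,Y_{c+1}]$. At age $P_c-1$, blocker $c$ is below $Y_*$. At age $P_c$ it is at a target and has height $Y_c$. Since $P_c>g$, there has been an idle step since the phase ended, so any slower blocker has height at most $Y_{c+1}+gh_{c+1}<Y_c$. The faster blockers and the bamboo of $S$ are below $Y_*$. Thus $c$ is cut, which completes the induction.

\paragraph{Running \boldmath$\Pi$.}
Wait until a time $t^*$ that is a multiple of every $P_c$. Replace the $Y$-steps of $\Pi$ by steps with a threshold $Y^-\in[Z,Y)$, chosen so that $S\cup C$ has no level in $(Y^-,Y)$. Then use threshold $Z$.

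An active blocker $c$ has age $A_c-s_c$ at time $t^*$. It first exceeds $Y^-$ in step $t^*+s_c$, and it is then taller than $Y$. So it is cut in exactly the step in which $\Pi$ declines. Inactive blockers, and active ones that have been cut, have age at most $2Nq+T$ and hence height less than $1$. Thus $S$ follows $\Pi$. All the thresholds used were nonincreasing and in $[Z,y]$.
\end{proof}

\subsection{Parking a Group of Bamboo}\label{sec:park}

We next use $Y$-steps to arrange a large group of slow bamboo almost arbitrarily.

\begin{lemma}\label{lem:park}
Let $0<\sigma<1$. Let $S$ be a garden, and let $Y>1$ be a number that is not a level of $S$ and satisfies $\rho(S)\le(1-\sigma)Y$. The following holds for every sufficiently large multiple $Q$ of $2q(S)$.

Let $G$ consist of $n\le\sigma Q/4$ bamboo with rates $Y/(p_iQ)$, where the $p_i$ are positive integers and $p_j\nmid2p_i$ whenever $p_i\ne p_j$. Take a state of $S\cup G$ from which no sequence of $Y$-steps succeeds. Then there are a state $\omega$ of $S$ and a set $E=E+Q$ of integers such that:
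\begin{enumerate}
\item[(a)] every interval of length $L$ contains at least $\sigma L/2-|S|-1$ elements of $E$;
\item[(b)] for any $\beta_i\in E\cap(-p_iQ,0]$ that are distinct modulo $Q$, some sequence of $Y$-steps puts $S$ in state $\omega$ and gives each $i\in G$ age $-\beta_i$, up to exchanging bamboo of $G$ of equal rate.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\kappa\in(0,1)$ such that $S$ has no level in $[Y,Y+\kappa]$. While the heights in $G$ are at most $Y+\kappa$, the garden $S$ evolves as under the constant threshold $Y$. Whatever those heights are, Lemma~\ref{lem:count}(a) shows that any $L$ consecutive steps include at least $\sigma L-|S|$ that are free for $S$.

Since $\rho(S\cup G)<Y$, cutting whenever we may leads to a step in which all heights are below $Y$. Call it step $0$. A bamboo of $G$ is \defn{due} if its height is at least $Y$, and it \defn{waits} in a step in which it is due but not cut. Its \defn{position} $x_i$ is the first step in which it is due, plus the number of steps it has waited so far. Thus the next step in which it is due is congruent to $x_i$ modulo $p_iQ$.

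For now we use the following rule. When there is a choice in step $t$, we decline exactly if some bamboo of $G$ that is not due has position congruent to $t$ modulo $Q$. A cut does not change a position, so:
\begin{itemize}
\item[$(*)$] If some bamboo waits in a step $t$ that is free for $S$, then after that step some position is still congruent to $t$ modulo $Q$.
\end{itemize}

\begin{claim}\label{clm:settle}
The total number of waits is finite.
\end{claim}

\begin{proof}
Divide time into \defn{frames} of $Q$ steps. A frame is \defn{bad} if some height in $G$ exceeds $Y+\kappa$ during it. Suppose that $b$ of the first $J$ frames are bad, and let $U$ be the number of waits in these $J$ frames. We bound $U$ from both sides.

Put $\ell=\lfloor\kappa Q/(2Y)\rfloor$, and note that the rates in $G$ are at most $Y/Q$. If a bamboo of $G$ exceeds $Y+\kappa$ in step $t$, then it exceeds $Y+\kappa/2$ in each of the $\ell$ steps ending with $t$. At least $\sigma\ell-|S|$ of these steps are free for $S$. Each of those cuts a bamboo of $G$ that is taller than $Y+\kappa/2$ and so has just waited at least $\ell$ times. Bad frames of equal parity give disjoint sets of cuts. Hence, for large $Q$,
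\begin{equation}\label{eq:waitlow}
U\ge c\,bQ^2,
\end{equation}
where $c>0$ does not depend on $Q$, $G$, or $J$.

Let $F_j$ be the set of integers congruent modulo $Q$ to a step of frame $j$ that is free for $S$. For large $Q$, any $L$ consecutive integers include at least $\sigma L/2-2|S|$ elements of $F_j$. If none of the frames $j-1,j,j+1$ is bad, then $S$ is periodic in the last two, and $F_j=F_{j+1}$. So the first $J$ frames split into at most $3b+2$ \defn{epochs}, in each of which $F_j$ is a fixed set $F$.

List the multiset $\{x_i+jQ:i\in G,\ j\in\mathbb Z\}$ in nondecreasing order as $(X_k)_{k\in\mathbb Z}$, so that $X_{k+n}=X_k+Q$. When some of several equal terms increase, we take them to be the last ones, which keeps the list sorted. Then $U$ is the increase in $X_1+\dots+X_n$. Let
\[
\Psi=\max_k\,(X_k-kQ/n).
\]
The maximum is attained among any $n$ consecutive indices, so $X_k-kQ/n\ge\Psi-Q$ for all $k$.

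At the start of an epoch, put $y_k=\Psi+kQ/n$. Let $u_k$ be the maximum, over $j\le k$, of the $(k-j+1)$-th element of $F\cap[y_j,\infty)$. Since $Q/n\ge2/\sigma$, the density bound for $F$ gives $y_k\le u_k\le y_k+g$, where $g=(4|S|+2)/\sigma+2$. The $u_k$ lie in $F$ and are strictly increasing.

The inequalities $X_k\le u_k$ hold throughout the epoch. Indeed, suppose that a term $X_k=u_k$ increases in step $t$. Then $t\equiv u_k\pmod Q$, so step $t$ is free for $S$. By $(*)$, some term $X_{k'}$ with $k'<k$ equals $u_k$ and stays there. But then $X_{k'}>u_{k'}$ already held before the step.

So $\Psi$ grows by at most $g$ in each epoch, and
\begin{equation}\label{eq:waithigh}
U\le n\bigl(Q+(3b+2)g\bigr)\le Q^2+(3b+2)gQ .
\end{equation}
For large $Q$, \eqref{eq:waitlow} and \eqref{eq:waithigh} bound $b$, and hence $U$, independently of $J$.
\end{proof}

Continue until no bamboo will wait again and $S$ has become periodic. The positions are now distinct modulo $Q$, since otherwise our rule would cause another wait. Let $\omega$ be the state of $S$ at multiples of $Q$ from now on.

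Extend the set of steps that are free for $S$ periodically to $\mathbb Z$. Call its elements \defn{slots}, and number them consecutively. The number $R$ of slots per frame is even, and $R\ge\sigma Q\ge4n$. Let $E$ be the set of even-numbered slots. Then $E=E+Q$, and (a) holds.

Each bamboo $i\in G$ is now due on one class of slot numbers modulo $p_iR$. From here on we call this class its position, and we call its reduction modulo $R$ its \defn{residue}. If a bamboo is the only one due on a slot, we can decline and make it wait for the next slot. This takes at most $|S|/\sigma+1$ steps, so for large $Q$ its height stays below $Y+\kappa$ and $S$ is not disturbed. This gives two moves.

\paragraph{Advance.} If the residue after that of $i$ is vacant, we can increase the position of $i$ by $1$.

\paragraph{Jump.} Suppose that $i$ has position $x$, that $j$ has residue $x+1$, and that residue $x+2$ is vacant. Then we can increase the position of $i$ by $2$, as follows. If $p_i=p_j$ and $j$ has position $x+1$, we advance $j$, advance $i$, and exchange their names. Otherwise, consider the $k$ for which $j$ is due on slot $x+1+kp_iR$. They form either the empty set or a progression with difference $p_j/\gcd(p_i,p_j)\ge3$. Choose a large $k$ such that neither $k$ nor $k+1$ is among them. Make $i$ wait on slot $x+kp_iR$, and again on slot $x+1+(k+1)p_iR$.

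\medskip
We first make all positions even. Lift the residues to integers $X_1<\dots<X_n<X_{n+1}=X_1+R$. Choose even goals $X'_1<\dots<X'_n<X'_{n+1}=X'_1+R$ with $X'_k\ge X_k$. If a bamboo is short of its goal and cannot advance, then its successor is also short of its goal. Since $n<R$, some bamboo that is short of its goal can always advance, so all the goals are reached.

Now any one bamboo can advance and jump to any even position whose residue is vacant, leaving the others in place. We move the bamboo one at a time to the positions $\beta_i$. If the required residue is occupied by a bamboo not yet placed, we first move that bamboo to a vacant even residue, which exists because $n<R/2$. Finally, we wait for a large common multiple of the $p_iQ$. This proves (b).
\end{proof}

\subsection{Lowering the Threshold}\label{sec:step}

The next lemma is the rigorous form of the heuristic in the introduction.

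\begin{lemma}\label{lem:step}
For every $\sigma\in(0,1/10)$ there are $W,B,r_0>0$ such that the following holds for every $r\in(0,r_0]$ and every $\gamma>0$ that is sufficiently small in terms of $\sigma$ and $r$.

Call a garden $S$ \defn{$y$-good} if it is $[y/(1+W\gamma),y]$-vulnerable and $\mu(S)\le r$. If $S$ is $y$-good, $e^\sigma\le y\le e$, and $\rho(S)/y\le1-2\sigma$, then there is a $y'$-good garden $S'\supseteq S$ with
\[
(1-3\sigma)B\gamma\le\ln\frac{y}{y'}\le B\gamma
\qquad\text{and}\qquad
\frac{\rho(S')}{y'}\le\frac{\rho(S)}{y}+B\gamma .
\]
\end{lemma}

\begin{proof}
We add a slow group $G$, park it using $Y$-steps, and then lower the threshold slightly to $Z$. This shortens all periods in $G$, and after a while $G$ lines up. It is divided into $B$ bands, each faster than the one before, which take turns carrying the tallest height from $Z$ up to $y$. Using many bands makes this gain large compared with the loss $Y-Z$.

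\paragraph{The constants.}
Everything in this part depends only on $\sigma$. Put $d=32/\sigma$ and $W=d+1$, and fix integers $B\ge(W+1)/\sigma$ and $\Lambda>B+d+1$. For $b\ge1$ let
\[
\lambda_b=\Lambda^{1-b},\qquad s_b=-\sum_{j\ge b}\lambda_j\in[-2\lambda_b,0).
\]
For $1\le b\le B$, define the line
\[
V_b(s)=(b-1)(1-\sigma)+\frac{s-s_b}{\lambda_b}=\frac{s-o_b}{\lambda_b},
\]
whose zero $o_b$ satisfies $|o_b|\le(B+1)\lambda_b$. Put $\delta=\sigma\lambda_B/4$ and $\eta=\sigma\delta/8$.

We have $V_b(s_{b+1})=b(1-\sigma)+\sigma$. For $b'>b$ we have $V_{b'}(s_{b+1})\le b(1-\sigma)$, because $s_{b'}-s_{b+1}\ge(b'-b-1)\lambda_{b'}$. Later lines are steeper, and all slopes are at most $1/\lambda_B$. Therefore
\begin{equation}\label{eq:lines}
V_b(s)-V_{b'}(s)\ge3\sigma/4\qquad\text{for } b<b'\le B\text{ and } s\le s_{b+1}+\delta .
\end{equation}
Choose an integer $K\ge4$, and then an integer $m$, so large that, with $K_b=K/\lambda_b$,
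\begin{equation}\label{eq:Km}
\frac{B+4}{K}+\frac{K_{B+1}+6}{\sigma m\lambda_B}\le\eta .
\end{equation}

Each \defn{band} $b\le B$ consists of $m$ \defn{main species}. Band $B+1$ consists of a single species, the poles. To each species $a$ in band $b$ we assign a rational $x_a\in(0,\lambda_b/2)$, and we put
\[
\pi_a=(K+x_a)/K_b=\lambda_b(1+x_a/K).
\]
We require two properties.
\begin{enumerate}
\item[(i)] The intervals $I_a=o_b+dx_a+[0,5\lambda_b/(\sigma m)]$ of the main species are pairwise disjoint and lie in $(-\Lambda,\Lambda)$.
\item[(ii)] $j\pi_a\ne j'\pi_{a'}$ for all distinct species $a,a'$ and all integers $1\le j,j'\le K_{B+1}$.
\end{enumerate}
To obtain (i), note that $o_b+(0,d\lambda_b/2)$ contains an open interval of length $6\lambda_b/\sigma$ that avoids $(-\lambda_b,\lambda_b)$. Place the $m$ intervals of band $b$ inside it. Their points have absolute value in $[\lambda_b,\Lambda\lambda_b)$, so different bands do not meet. A small rational perturbation then gives (ii).

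Let $D$ be a common denominator of the $\pi_a$, and put $p_a=D\pi_a$. Since $2\pi_a/\pi_{a'}\le K_{B+1}$, property (ii) shows that $p_{a'}\nmid2p_a$ for $a\ne a'$.

\paragraph{The new bamboo.}
We may assume $B\gamma\le\sigma$. Given $S$ and $y$, write $\rho=\rho(S)$. Choose $v^*\in[(1-\sigma)B-1,(1-\sigma)B]$ and put
\[
Z=\frac{y}{1+v^*\gamma},\qquad Y=(1+d\gamma)Z,\qquad y'=(1+W\gamma)Z,\qquad \varphi=1-\frac{\rho}{Z},
\]
where $v^*$ is chosen so that $Y$ is not a level of $S$. Then $Z\ge1$ and $\varphi\ge\sigma$. Also $v^*-W\ge(1-2\sigma)B$. This gives $Z<y/(1+W\gamma)$ and
\[
B\gamma\ge\ln\frac{y}{y'}\ge\frac{(v^*-W)\gamma}{1+v^*\gamma}\ge(1-3\sigma)B\gamma .
\]

Take $T$ and $\kappa\le\sigma\gamma/4$ from Lemma~\ref{lem:poles} for $S$. Let $Q$ be a large multiple of $2q(S)$, and put $P=DQ/(1+d\gamma)$. Below, $O(\cdot)$ hides constants that depend only on $\sigma$. We write $O_S(1)$ for quantities bounded independently of $Q$, and $o(1)$ refers to $Q\to\infty$.

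The group $G$ contains $n_a=\lceil\varphi\lambda_b\gamma P/m\rceil$ bamboo of each main species $a$ in band $b$, and $n_a=T$ poles. Species $a$ has rate
\[
\frac{Z}{\pi_aP}=\frac{Y}{p_aQ}.
\]
For small $\gamma$ and large $Q$ we have $|G|\le2\gamma P+O_S(1)\le\sigma Q/4$.

We will show that, from every state of $S\cup G$, some sequence of $Y$-steps followed by steps with threshold $Z$ succeeds. Fix a state. We may assume that $Y$-steps alone cannot succeed, so Lemma~\ref{lem:park} provides $\omega$ and $E$.

\paragraph{Parking.}
For a main species $a$ in band $b$, let the numbers $\beta_i$ of its members be every second element of $E$, starting from the point $(-x_a+\gamma o_b)P$. By Lemma~\ref{lem:park}(a), they lie within $4n_a/\sigma+O_S(1)\le5\lambda_b\gamma P/(\sigma m)$ of that point. Moreover,
\[
(-x_a+\gamma o_b)P+K_bp_aQ=KDQ+\gamma P(o_b+dx_a),
\]
so modulo $Q$ they lie in $\gamma P\cdot I_a$. For small $\gamma$ we have $\Lambda\gamma P<Q/4$. By (i), the $\beta_i$ of all main bamboo are then distinct modulo $Q$, and of any two consecutive elements of $E$ at least one lies in an unused class.

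It follows that we can give the poles distinct unused classes, with each $\beta_i$ within $O_S(1)$ of any value we like. We choose these values later, subject to $|\beta_i+x_aP|\le(B+3)\gamma P$. Every bamboo of $G$ then has $\beta_i=(-x_a+O(\gamma))P\in(-p_aQ,0]$.

Use Lemma~\ref{lem:park}(b) to reach these ages, call that moment time $0$, and use threshold $Z$ from then on. The state of $S$ and of the main bamboo at time $0$ does not depend on where the poles are placed.

\begin{claim}\label{clm:drift}
Let $i$ belong to species $a$ in band $b$, and put $\tau_a=(|S|+n_a)/\sigma+1$. For $1\le j<K_b$, the $j$-th cut of $i$ after time $0$ occurs in $\beta_i+j\pi_aP+[0,j\tau_a]$. The poles affect no other bamboo until one of them rises above $Z$ for the $K_{B+1}$-th time.
\end{claim}

\begin{proof}
The stated interval lies in a window of radius $O(\gamma P)$ around $(K-(K_b-j)\pi_a)P$. For small $\gamma$, property (ii) shows that the windows of different pairs $(a,j)$ are disjoint, with gaps of order $P$ between them. They begin after time $0$, because $\pi_a>x_a$. They end before time $(K-\lambda_{B+1}/2)P$, and no bamboo can rise above $Z$ for the $K_b$-th time that early.

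We treat the windows in order of time. A member of species $a$ rises above $Z$ in the first step that is more than $\pi_aP$ after its previous cut. So, by induction, no other species is above $Z$ during a window of species $a$. While $i$ is above $Z$, each step that is free for $S$ cuts a different member of species $a$. By Lemma~\ref{lem:count}(a), this lasts at most $(|S|+n_a)/\sigma$ steps. This proves the first assertion.

For the poles $\tau_a=O_S(1)$, so in their windows they exceed $Z$ by only $o(1)$. For large $Q$ they pass no level of $S$ above $Z$. The second assertion follows.
\end{proof}

Write step $t$ as $(K+\gamma s)P$ and a height as $(1+\gamma v)Z$. We call $s$ the \defn{scaled time} and $v$ the \defn{scaled height}.

Consider the run from time $0$ with the poles deleted. Suppose that it succeeds by scaled time $1$. Then we place the poles at $\beta_i=(-x_a+2\gamma)P+O_S(1)$. By Claim~\ref{clm:drift} they affect nothing until after scaled time $1$, so the true run succeeds too. We may therefore assume that this does not happen.

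\begin{claim}\label{clm:rise}
In the run without poles, the bands $1,\dots,B$ receive their next cuts one band after another. The last member of band $b$ is cut at a scaled time within $\delta$ of $s_{b+1}$.
\end{claim}

\begin{proof}
We consider scaled times $s\in[-3,1]$, and ignore the cuts described in Claim~\ref{clm:drift}. By that claim, an uncut member of species $a$ in band $b$ has scaled height $(s-s')/\pi_a$, where
\[
0\le s'-o_b\le\frac{5+K_b}{\sigma m}+o(1).
\]
We have $|s-o_b|\le B+4$ and $|1/\pi_a-1/\lambda_b|\le1/K$. So by \eqref{eq:Km}, this scaled height is within $\eta$ of $V_b(s)$. After its cut, the bamboo has actual height $O(\gamma)$.

In particular, the effective thresholds for $S$ lie in $[Z,(1+O(\gamma))Z]$. By the two parts of Lemma~\ref{lem:count}, any $L$ consecutive steps in this range include $(\varphi+O(r+\gamma))L+O_S(1)$ that are free for $S$. For small $r_0$ and $\gamma$ and large $Q$, this number is within $\eta\gamma P$ of $\varphi L$.

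By \eqref{eq:lines}, no main bamboo exceeds $Z$ before scaled time $s_1-\eta$. Uncut members of band $1$ exceed $Z$ after $s_1+\eta$. For $b\ge2$, uncut members of band $b$ exceed $Z$ from $s_b-\delta$ on. Again by \eqref{eq:lines}, up to $s_{b+1}+\delta$ every uncut member of band $b$ is taller than all members of later bands.

Suppose that the claim holds for the bands before $b$. Once they are finished (or after $s_1+\eta$, if $b=1$), every step that is free for $S$ cuts a member of band $b$. This continues until the band is finished or $s=s_{b+1}+\delta$. Throughout, the number of main bamboo cut by scaled time $s$ is within $3\eta\gamma P$ of $\varphi(s-s_1)\gamma P$. Bands $1,\dots,b$ have $(\varphi(s_{b+1}-s_1)+o(1))\gamma P$ members in all. Since $\varphi\delta\ge8\eta$, band $b$ is finished within $\delta$ of $s_{b+1}$.
\end{proof}

\paragraph{The poles.}
Let $t^*$ be the step in which band $B$ is finished, and let $s^*$ be its scaled time. By Claim~\ref{clm:rise},
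\[
V_B(s^*)\ge B(1-\sigma)+\sigma-\delta/\lambda_B\ge v^*+3\sigma/4 .
\]
Let $w_1,\dots,w_T\in[y/(1+W\gamma),y]$ be the numbers that Lemma~\ref{lem:poles} assigns to the state of $S$ after step $t^*$. With $a$ the species of the poles, place pole $j$ at
\[
\beta_j=t^*-\frac{w_j+\kappa/2}{Z}\,\pi_aP-(K_{B+1}-1)\pi_aP+O_S(1).
\]
This is within $(B+3)\gamma P$ of $-x_aP$, as required. By Claim~\ref{clm:drift}, pole $j$ has height $w_j+\kappa/2+o(1)$ at time $t^*$, unless it receives a further cut by then.

The corresponding scaled height is at most $v^*+\sigma/4$, and the scaled slope of a pole is $1/\pi_a\ge1/\lambda_B$. So up to $t^*$ the scaled height of the pole is at most $V_B(s)-\sigma/2$. It is therefore below $Z$ until $s=-3$, and below an uncut member of band $B$ from then through step $t^*$. Hence it receives no further cut, and the true run agrees with the run without poles through step $t^*$.

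During the next $T$ steps, pole $j$ has height in $[w_j,w_j+\kappa]$ until it is cut. The threshold is $Z<y/(1+W\gamma)$, and all other heights in $G$ are $O(\gamma)$. By Lemma~\ref{lem:poles}, the run succeeds.

\paragraph{The cost.}
We have $\rho(S\cup G)<Y$. So Lemma~\ref{lem:block} gives a $[Z,y']$-vulnerable garden $S'=S\cup G\cup C$ with $\rho(C)=o(1)$ and $\mu(S')=\mu(S\cup G)$. For large $Q$, all of $G$ is slower than all of $S$. Hence
\[
\mu(S')\le\max\left(\mu(S),\ \frac{(|S|+|G|)Z}{\lambda_{B+1}P}\right)\le\max\bigl(r,\,O(\gamma)+o(1)\bigr)=r,
\]
and $S'$ is $y'$-good. Each main band has total rate at most $\varphi\gamma Z+o(1)$. Since $y/Z\le1+B\gamma$,
\[
\frac{\rho(S')}{Z}\le\frac\rho Z+B\gamma\Bigl(1-\frac\rho Z\Bigr)+o(1)\le\frac\rho y+B\gamma+o(1).
\]
Dividing by $y'/Z=1+W\gamma$ absorbs the $o(1)$ when $Q$ is large.
\end{proof}

\subsection{Starting from Height Zero}

It remains to iterate Lemma~\ref{lem:step} and to replace the last thresholds by actual bamboo.

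\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix $\sigma\in(0,1/10)$. Take $W,B,r,\gamma$ as in Lemma~\ref{lem:step}, with $r\le\sigma^3$, $B\gamma\le\sigma$, and $eW\gamma<r/2$. A single bamboo of rate $r$ is $e$-good, since the constant threshold $e$ succeeds. Starting from it, apply Lemma~\ref{lem:step} $\lfloor(1-3\sigma)/(B\gamma)\rfloor$ times. Throughout, $y\ge e^{3\sigma}$ and $\rho/y\le r/e+1-3\sigma\le1-2\sigma$, so the lemma remains applicable. We obtain a $y$-good garden $S$ that contains a bamboo of rate $r$, where
\[
\ln y\le1-(1-3\sigma)(1-4\sigma)\le7\sigma .
\]

Let $z=y+r/4$, let $t^*$ be a large integer, and put $\alpha=z/t^*$. From now on $o(1)$ refers to $t^*\to\infty$. Run $S$ from the all-zero state, with threshold $\alpha t$ in step $t$, until time $t^*$ or until the run succeeds. Let $N$ be the number of idle steps. By Lemma~\ref{lem:count}(b),
\[
N\alpha\le z-\rho(S)+4r/\sigma^2+o(1).
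\]
Add $N$ bamboo of rate $\alpha$. If the run has not succeeded, take $w_1,\dots,w_T$ and $\kappa<r/4$ from Lemma~\ref{lem:poles} for its final state, and also add poles with rates $(w_j+\kappa/2)/t^*<\alpha$.

Now run \RM{} on the whole garden from the all-zero state. In each formerly idle step it cuts a new bamboo of rate $\alpha$, and in every other step it makes the same cut in $S$ as before. So either the run succeeds by time $t^*$, or at that time all bamboo of rate $\alpha$ have been cut and no pole has.

In the second case, note that no step with $\alpha t<r$ was idle, because $S$ contains a bamboo of rate $r$. During the next $T$ steps, the bamboo of rate $\alpha$ therefore have height at most
\[
z-r+o(1)<y-r/2<y/(1+W\gamma).
\]
Pole $j$ has height in $[w_j,w_j+\kappa]$ until it is cut. By Lemma~\ref{lem:poles}, the run succeeds in this case too.

Thus \RM{} reaches height $e$ in a garden whose total rate is at most $z+4r/\sigma^2+o(1)$, which is less than $e^{7\sigma}+5\sigma$ for large $t^*$.

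To remove ties, multiply the rates by distinct factors slightly larger than $1$, giving larger factors to the bamboo that win ties. The run is finite, so for factors close enough to $1$ it makes the same cuts, and each cut bamboo is now strictly the tallest. Finally, scale the rates so that they sum to $1$. The backlog is then at least
\[
\frac{e}{e^{7\sigma}+5\sigma},
\]
which tends to $e$ as $\sigma\to0$.
\end{proof}

Together, Theorems~\ref{thm:upper} and~\ref{thm:lower} show that the supremum of the backlog of \RM{} over all instances is $e$, and that no instance attains it.

\end{document}
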